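\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\LL}{\mathbb L}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}

\title{A short proof of the Pokrovsky--Talapov law for interacting dimers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giuliani, Mastropietro, Renzi and Toninelli recently showed that the free energy of
weakly interacting dimers on the hexagonal lattice has a singularity with exponent $3/2$
at the boundary of the frozen phase. We give a short, self-contained proof. It also
determines the two analytic functions in their theorem: the transition point is exactly
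$2\lambda$, and the amplitude is exactly the free one. The proof is a Renormalization
Group argument without counterterms, Gallavotti--Nicol\`o trees or Ward identities. Short
distances are controlled by causality, and long distances by holomorphy in the chemical
potential. We fall short of their statement in one respect. It asserts $C^\infty$
regularity on a fixed interval. We obtain this outside a countable set of commensurate
parameters, and $C^n$ regularity without exceptions on an interval depending on $n$. We
explain why we expect that the exceptions cannot be removed.
\end{abstract}

\tableofcontents

\section{Introduction}

A crystal surface in equilibrium may consist of flat facets joined by curved, rough
parts. According to the Pokrovsky--Talapov (PT) law \cite{PT}, the free energy has a
singularity with exponent $3/2$ where a facet ends. The explanation is that near a facet
the surface is a dilute gas of non-crossing lines, which behave like free fermions. For
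non-interacting dimers the law can be read off from Kasteleyn's solution \cite{Kas,Ken}.

A generic interaction destroys this solution. Inside the rough phase, weakly interacting
dimers were constructed in \cite{GMT17,GMT20} by fermionic Renormalization Group (RG)
methods, and some of their exponents vary with the coupling. Bonetto and Mastropietro
\cite{BoM} treated a quantum chain uniformly up to the point where its two Fermi points
merge, by dividing the scales into two regimes. Building on these works, Giuliani,
Mastropietro, Renzi and Toninelli \cite{GMRT} proved the PT law for a non-integrable dimer
model. As far as we know, theirs is the only proof. It uses tree expansions in both
regimes, two counterterms, a flow of source terms together with an identity between
anomalous exponents, and a further expansion for a massive model. It also imports the
vanishing of the beta function, a deep result of the theory of Luttinger liquids
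\cite{BGPS,BeM}.

The proof below keeps the two regimes and needs none of these other ingredients. From the
literature it takes only Kasteleyn's theory and the determinant formula for fermionic
truncated expectations.

\subsection{Model and results}

Let $L$ be even. The hexagonal torus has a white vertex $\mathrm w_x$ and a black vertex
$\mathrm b_x$ for each $x\in\mathbb Z^2/L\mathbb Z^2$. Its edges of types $A,B,C$ join
$\mathrm w_x$ to $\mathrm b_x$, $\mathrm b_{x+e_1}$, $\mathrm b_{x+e_2}$ respectively. As in
\cite{GMRT} we add the edges $\{\mathrm w_x,\mathrm w_{x+e_2-e_1}\}$ and
$\{\mathrm b_x,\mathrm b_{x+e_2-e_1}\}$, said to be of type $m$. They lie inside the
hexagons and do not cross. For a perfect matching $M$, let $N_s$ be the number of its dimers
of type $s$, and let $V$ be the number of pairs of its dimers that are opposite sides of a
hexagon. For $m\ge0$ set
\[
Z_{L,m}=\sum_M\Big(\frac{e^\varepsilon}2\Big)^{N_B+N_C}m^{N_m}e^{\lambda V},\qquad
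F_{L,m}=\frac1{L^2}\log Z_{L,m},\qquad \rho_{L,m}=\frac12\,\partial_\varepsilon F_{L,m}.
\]
By symmetry $\rho_{L,m}$ is the density of the dimers of type $B$, and also of type $C$. We
always write
\[
\varepsilon=\eps+2\lambda .
\]
For $\lambda=m=0$ and $\eps\ge0$ the limiting free energy is \cite{Ken}
\begin{equation}\label{F0}
F_0(\eps)=\frac2\pi\int_0^\eps\arccos(e^{-t})\,dt .
\end{equation}

\begin{theorem}\label{main}
There are $\lambda_0,\bar\eps>0$ such that, for $|\lambda|<\lambda_0$ and $\eps<\bar\eps$,
the quantities $F_{L,m}$ and $\rho_{L,m}$ have limits $F(\eps,\lambda)$ and
$\rho=\frac12\partial_\eps F$ as $L\to\infty$ and $m\to0$ jointly. The following hold for
every $\theta\in(0,1/2)$.
\begin{enumerate}
\item For $\eps\le0$ we have $F=\lambda$ and $\rho=0$. For $0<\eps<\bar\eps$, uniformly in
$\lambda$,
\begin{equation}\label{PT}
\rho=\frac{\sqrt{2\eps}}{\pi}\big(1+O(\eps^\theta)\big),\qquad
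F=\lambda+\frac{4\sqrt2}{3\pi}\,\eps^{3/2}\big(1+O(\eps^\theta)\big).
\end{equation}
\item For every $n\ge1$ there is $\bar\eps_n>0$, with $\bar\eps_1=\bar\eps$, such that $F$ is
$C^n$ on $(0,\bar\eps_n)\times(-\lambda_0,\lambda_0)$ and
\begin{equation}\label{reg}
\big|\partial_\eps^i\partial_\lambda^j(F-\lambda-F_0)\big|\le
C_{n,\theta}\,\eps^{3/2+\theta-i},\qquad i+j\le n .
\end{equation}
\item For every $n$ and $\lambda$, and all but finitely many $\eps\in(0,\bar\eps)$, the
function $F$ is $C^n$ in both variables near $(\eps,\lambda)$. Hence $F$ and $\rho$ have
derivatives of all orders, except possibly at countably many $\eps$ for each $\lambda$.
\end{enumerate}
\end{theorem}

\begin{remark}
We compare this with \cite[Theorem 1]{GMRT}.
\begin{enumerate}
\item There the transition is at $\varepsilon_0(\lambda)=2\lambda+O(\lambda^2)$, and
\eqref{PT} carries an amplitude $A(\lambda)=1+O(\lambda^2)$, both functions being analytic.
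We obtain the same asymptotics, with the same range of $\theta$, and we find that
$\varepsilon_0(\lambda)=2\lambda$ and $A(\lambda)=1$.
\item There the limit is $L\to\infty$ followed by $m\to0$. The joint limit determines this
iterated limit, whether the inner one is read as a $\limsup$ or as a $\liminf$. It also
covers $m=0$.
\item There $F$ and $\rho$ are said to be $C^\infty$ in $\eps$ on all of $(0,\bar\eps)$, and
$C^\infty$ in $\lambda$ uniformly in $\eps\le\bar\eps$. Items 2 and 3 are weaker: we do
\textbf{not} prove that $\bar\eps_n$ can be chosen independent of $n$.
\end{enumerate}
\end{remark}

\subsubsection{The exceptional parameters}

The exceptions in item 3 can occur only when the difference $\Delta$ of the two interacting
Fermi points is commensurate, that is, when $q\Delta$ lies in the dual lattice for some
integer $q\ge1$. The argument of \cite[App.~B.5]{GMRT} does not seem to cover these
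parameters either. It uses conservation of momentum to show that a term moving $q\neq0$
particles between the Fermi points needs more and more legs as the scale decreases. On a
lattice, momentum is conserved only modulo the dual lattice, and the conclusion fails when
$q\Delta$ belongs to it.

We expect $C^\infty$ regularity to be false at such points when $\lambda\ne0$. Heuristically,
such an umklapp term \cite{Gia} has dimension $a\approx q^2$. At second order it contributes
to $F$ a multiple of $\sum_{x\neq0}\cos(q\Delta\cdot x)|x|^{-2a}$, which has only finitely
many derivatives in $\Delta$. For $q=2$ this effect is known in the XXZ chain \cite{Luk}. We
have not proved that the amplitudes are non-zero in the present model, and nothing below
depends on this discussion.

\subsubsection{The ideas and their origin}

The first idea is that the $B$ and $C$ dimers form directed lines, and that the interaction
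of a line with the frozen background is exactly a shift of $\varepsilon$ by $2\lambda$. What
remains is an interaction between different lines. In the first regime we use cutoffs that
preserve the direction of the lines, so no quadratic term is generated and there is nothing
to tune. The absence of self-energy at zero density is familiar in the physics of dilute
gases \cite{Sac}. The use of the Pauli principle to make the other terms irrelevant is taken
from \cite{BoM}.

In the second regime we localize and dress as in \cite{BGPS}. We let the Fermi points move
from step to step, in the spirit of \cite{Sal}, and we regard one step as a smooth map of a
Banach space, as in \cite{GK,GMR}. The second idea bounds the marginal couplings. The Fermi
points converge geometrically fast, and so do their derivatives in a complex chemical
potential $\nu$. Since the theory is holomorphic in $\nu$, their $\bar\nu$-derivatives
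determine the marginal couplings at every scale. These couplings therefore cannot drift. The
physical mechanism is the separate conservation of left and right movers \cite{MD}, and the
integral \eqref{anomaly} is the chiral anomaly that appears in \cite{BeM}. We do not know of
an earlier proof by holomorphy.

\subsection{Organization of the work}

Sections \ref{s:grass} and \ref{s:setup} introduce the Grassmann integral and the norms.
Sections \ref{s:first} and \ref{s:second} treat the two regimes, and Section \ref{s:out}
joins them and proves the theorem. Appendix \ref{a:step} proves the estimates for a single
integration, and Appendix \ref{a:limit} takes the thermodynamic limit.

\section{Proof of Theorem \ref{main}}

\subsection{Grassmann representation}\label{s:grass}

Call the edge $\{\mathrm w_x,\mathrm b_{x+e_i}\}$ the \emph{arrow} from $x$ to $x+e_i$. Two
arrows are \emph{in contact} if their starting points differ by $\pm(e_2-e_1)$, or if they
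are opposite sides of a unit square. In $\mathbb Z^2$,
\begin{equation}\label{causal}
\text{no directed path contains two arrows in contact.}
\end{equation}
Let $J$ be the number of contacts in $M$, and let $n_x\in\{0,1\}$ count the arrows of $M$
starting at $x$. Opposite sides of a hexagon are either opposite arrows of a unit square, or
the $A$ edges at some $x$ and $x+e_2-e_1$. If $N_m=0$, the $A$ edge at $x$ has indicator
$1-n_x$. Expanding $\sum_x(1-n_x)(1-n_{x+e_2-e_1})$ gives
\[
V=L^2-2(N_B+N_C)+J .
\]
In general the two sides differ by at most $4N_m$. Therefore
\begin{equation}\label{sandwich}
\Xi_{L,0}\le e^{-\lambda L^2}Z_{L,m}\le\Xi_{L,me^{4|\lambda|}},\qquad
\Xi_{L,m}:=\sum_M\Big(\frac{e^\eps}2\Big)^{N_B+N_C}m^{N_m}e^{\lambda J}.
\end{equation}

Attach Grassmann variables $\psi^-_x,\psi^+_x$ to $\mathrm w_x,\mathrm b_x$, with twisted
boundary conditions $\psi^\pm_{x+Le_j}=e^{\mp i\vartheta_j}\psi^\pm_x$,
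$\vartheta\in\mathbb R^2$. For the arrow $f$ from $x$ to $y$ let
$E_f=\frac12\psi^+_y\psi^-_x$, and set
\begin{equation}\label{bare}
\VV=\sum_{H}(e^\lambda-1)^{|H|}\prod_{f\in H}E_f .
\end{equation}
Here $H$ runs over the connected graphs whose vertices are arrows and whose $|H|\ge1$ edges
are contacts. With $r=1-e^{-\eps}$, define
\[
\mathcal Z^\vartheta_{L,m}=e^{\eps L^2}\int D\psi\,
\exp\Big[-(1-r)\sum_x\psi^+_x\psi^-_x+\sum_fE_f+\VV+\mathcal M\Big],
\]
where $\mathcal M$ has one term $\pm me^{-\eps}\psi\psi$ for each edge of type $m$. Since
$E_f^2=0$, expanding the exponential gives the sum defining $\Xi_{L,m}$, with each term
multiplied by a number of modulus one.

Kasteleyn's theorem \cite{Kas,CR} states that the dimer partition function of a graph on the
torus is $\frac12\sum\pm\mathrm{Pf}$, summed over the four classes of Kasteleyn orientations,
with signs independent of the weights. It therefore holds matching by matching. The
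Kasteleyn orientations of the hexagonal torus correspond to $\vartheta\in\{0,\pi\}^2$, and
they extend to the edges of type $m$. Hence
\begin{equation}\label{kast}
\sup_\vartheta|\mathcal Z^\vartheta_{L,0}|\le\Xi_{L,0},\qquad
\Xi_{L,m}\le2\sup|\mathcal Z^\vartheta_{L,m}|,
\end{equation}
where the second supremum is over $\vartheta$ and the signs in $\mathcal M$.

\subsection{Setting up the multiscale analysis}\label{s:setup}

We use lattices $\LL\subset\mathbb R^2$ whose cells have diameter at most $2$. The symbol
$\int dx$ means the sum over $\LL$ times the area of a cell, and momenta $k=(k_0,k_1)$ range
over $\mathbb R^2/\LL^*$. All estimates are uniform in $\LL$.

A \emph{potential} is a series
$\VV=\sum_{l=2,4,\dots}\int W_l(\xi_1,\dots,\xi_l)\psi_{\xi_1}\cdots\psi_{\xi_l}$ with
antisymmetric, translation invariant kernels and equally many $\psi^+$ and $\psi^-$. The
index $\xi$ consists of a position, a sign, and later a label $\om=\pm$. Let
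\[
\|\VV\|_{b,\tau}=\sum_lb^l\sup_{\xi_1}\int|W_l|\,
e^{\tau\,\mathrm{diam}(x_1,\dots,x_l)^{1/3}}d\xi_2\cdots d\xi_l .
\]
A symbol $\Gamma(k)$ has the kernel
$\check\Gamma(x)=\int\frac{dk}{(2\pi)^2}e^{ikx}\Gamma(k)$. We write
$\psi^+\Gamma\psi^-=\iint\psi^+_x\check\Gamma(x-y)\psi^-_y$, and we let $P_\Gamma$ be the
normalized Gaussian integration with $\langle\psi^-_x\psi^+_y\rangle=\check\Gamma(x-y)$. Put
\[
\kappa^2=\int\frac{dk}{(2\pi)^2}|\Gamma(k)|,\qquad
\alpha=\int|\check\Gamma(x)|\,e^{|x|^{1/3}}dx .
\]
We call $\Gamma$ \emph{regular} if $\int|\partial^j\Gamma|\le C^{1+|j|}(|j|!)^2$ for all
multi-indices $j$. Integration by parts then gives
$|\check\Gamma(x)|\le C'e^{-c|x|^{1/2}}$, which bounds $\alpha$. Fix a radial cutoff
$0\le\chi\le1$ of Gevrey class $2$, equal to $1$ for $|k|\le1$ and to $0$ for $|k|\ge2$, and
let $\tilde\chi(k)=\chi(k/2)$. The Gevrey class contains the analytic functions. It is closed
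under derivatives, products, and quotients with denominator bounded away from zero.

Define a number $E(\VV,\Gamma)$ and a potential $R(\VV,\Gamma)$ by the cumulant expansion of
\[
\log\int P_\Gamma(d\varphi)\,e^{\VV(\psi+\varphi)}
=\mathrm{Vol}\cdot E(\VV,\Gamma)+R(\VV,\Gamma)(\psi).
\]

\begin{lemma}\label{l:step}
The terms of order $n$ in $\VV$ satisfy, for $0\le\tau\le1$ and an absolute $C$,
\[
|E_n|+\|R_n\|_{1,\tau}\le C^n\alpha^{n-1}\|\VV\|_{2+\kappa,\tau}^n .
\]
On a torus the same holds with $\tau=0$ for any even polynomial $\VV$, with $\kappa^2$
replaced by its Riemann sum.
\end{lemma}

Every covariance that we integrate will have $\kappa\le\kappa_0$, where $\kappa_0$ is
absolute and in particular independent of the ratio between successive scales. We fix
\[
b=8(1+\kappa_0),\qquad\|\cdot\|=\|\cdot\|_{b,1}.
\]
By Lemma \ref{l:step}, $E$ and $R$ are holomorphic in $(\VV,\Gamma)$ as long as
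$\kappa<2\kappa_0$ and $\alpha\|\VV\|_{b/2,\tau}$ is small, with $\Gamma$ normed by
$\kappa^2+\alpha$.

Let $\Pi\VV$ be the periodization of $\VV$: insert twisted periodic fields and restrict $x_1$
to a fundamental domain. This restricts the Fourier transforms of the kernels to the allowed
momenta, and it does not increase $\|\cdot\|_{b,0}$.

\begin{lemma}\label{l:torus}
Let $\Gamma$ be regular. Consider a torus whose non-zero periods have length at least
$\Lambda\ge1$, and suppose that $\kappa\le\kappa_0$ both on $\LL$ and on the torus. If
$\|\VV\|$ and $\|\delta\|_{b,0}$ are small, then integrating $\Pi\VV+\delta$ on the torus gives
the constant $E(\VV,\Gamma)+\delta E$ and the potential $\Pi R(\VV,\Gamma)+\delta'$, where
\[
|\delta E|+\|\delta'\|_{1,0}\le C\big(\|\delta\|_{b,0}+e^{-\Lambda^{1/3}/2}\|\VV\|\big).
\]
The constants depend only on the regularity constant of $\Gamma$.
\end{lemma}

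Both lemmas are proved in Appendix \ref{a:step}. We shall construct all potentials on the
infinite lattice. Identities between integrals are meant on a torus, where they hold with
the errors of Lemma \ref{l:torus}.

One more identity is needed. Let $G,\mathcal D,D'$ be symbols and $\chi'$ a cutoff. Set
\[
\sigma=\mathcal D-D',\qquad\Gamma=G-\frac{\chi'}{D'+\chi'\sigma}.
\]
Multiplying $P_{\chi'/D'}$ by $e^{-\psi^+\sigma\psi^-}$ gives the Gaussian integration with
covariance $\chi'/(D'+\chi'\sigma)$ and mass $\prod_k(1+\chi'\sigma/D')$. Hence
\begin{equation}\label{change}
\int P_G\,e^{\VV}=e^{\mathrm{Vol}\cdot E(\VV,\Gamma)}\prod_k\frac{D'}{D'+\chi'\sigma}
\int P_{\chi'/D'}\,e^{R(\VV,\Gamma)-\psi^+\sigma\psi^-}.
\end{equation}
If $G=1/\mathcal D$ on the set $\{\chi'=1\}$, then $\Gamma$ vanishes there.

\subsection{Infrared integration: first regime}\label{s:first}

At \emph{scale} $\mu\le1$ we place the site $x$ at $(\mu(x_1+x_2),\sqrt\mu(x_1-x_2))$, so that
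a cell has area $2\mu^{3/2}$. We normalize the fields so that the free action is
$-\psi^+D_\mu\psi^-$, with
\[
D_\mu(k)=\mu^{-1}\big(1-r-e^{-i\mu k_0}\cos(\sqrt\mu\,k_1)\big),\qquad
\mu|k_0|+\sqrt\mu|k_1|\le\pi .
\]
Let $\varrho=|k_0|+k_1^2$. At $r=0$ we have $\operatorname{Re}D_\mu\ge0$ and
$|D_\mu|\asymp\varrho$. Thus, for $t>0$ and complex $r$,
\begin{equation}\label{ell}
|D_\mu+t|\ge c\,(\varrho+t)\qquad\text{if }|r|<\tfrac34t\mu .
\end{equation}
For $t\le1$ this persists in a complex strip of width $ct$, because
$|\nabla D_\mu|\le C(1+|k_1|)$. Set
\[
G_\mu=\frac1{D_\mu(D_\mu+1)} .
\]

\begin{proposition}\label{p:first}
There is $\lambda_0>0$ such that the following holds for $\theta\in(0,1/2)$ and
$\mu\le\mu_\theta$. Finitely many integrations with regular covariances turn
$\int P_{1/D_1}e^{\VV}$, with $\VV$ as in \eqref{bare}, into $\int P_{G_\mu}e^{\VV_\mu}$. They
produce no constant term. The potential $\VV_\mu$ is holomorphic for $|r|<\frac34\mu$ and
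$|\lambda|<2\lambda_0$, and $\|\VV_\mu\|\le C_\theta|\lambda|\mu^\theta$.
\end{proposition}

\begin{proof}
Each arrow has six contacts, so at most $C^n$ graphs $H$ with $n$ edges contain a given arrow.
Hence $\|\VV\|\le C|\lambda|$ for small $\lambda$. We describe one step, from a scale $\mu$ to
$\mu'=\mu/\gamma^2$, with $\gamma$ large and $|r|<\frac34\mu'$.

\emph{Integration.} Let $a=(1+\gamma^2D_\mu)^{-1}$ and
\[
\Gamma=G_\mu-\frac{a^7}{D_\mu}=\gamma^2(a+a^2+\dots+a^7)-\frac1{D_\mu+1}.
\]
In the very first step $1/D_1$ replaces $G_\mu$, and the last term is absent. By \eqref{ell},
$|\Gamma|\le C/(\varrho(1+\varrho))$, so $\kappa$ has an absolute bound. Moreover $\Gamma$ is
regular, with a constant depending on $\gamma$. Write $\psi=\varphi+a^3\psi'$, where $\varphi$
has covariance $\Gamma$ and $\psi'$ has covariance $a/D_\mu$. Integrate $\varphi$ and pass to
scale $\mu'$. The covariance of $\psi'$ becomes $G_{\mu'}$. The new potential $\VV'$ is
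obtained from $R(\VV,\Gamma)$ by two operations. First, distances shrink at least by the factor
$\gamma$, and the $L^1$ norm of a kernel with $l$ legs is multiplied by $\gamma^{3-l/2}$.
Second, each leg is convolved with the kernel $\beta$ of $(1+D_{\mu'})^{-3}$ or with its
transpose.

\emph{There are no terms with $l=0$ or $l=2$.} Up to convolutions on the external legs, all
the steps so far amount to one integration of the potential \eqref{bare}. Its covariance is a
polynomial in resolvents of $D_1$. Each resolvent is a geometric series in the directed random
walk, so $\langle\varphi^-_x\varphi^+_y\rangle=0$ unless $x-y\in\{0,1,2,\dots\}^2$ in the
original coordinates. A Taylor coefficient in $\lambda$ is a finite sum of Feynman diagrams. In
a diagram, each contraction leads along a directed path from the end of an arrow to the start
of another. The arrows thus form chains, which cannot close, and each chain has two external
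legs. Every vertex contains a contact, so by \eqref{causal} there are at least two chains.

\emph{The other terms contract.} The symbol $(1+D_{\mu'})^{-3}$ is regular with an absolute
constant. So is its product with $(e^{-ikx}-1)/|x|$, for lattice points $0<|x|\le1$. Hence,
for all lattice points $x$,
\begin{equation}\label{diff}
\int|\beta(y)|e^{|y|^{1/3}}dy\le C,\qquad
\int|\beta(y-x)-\beta(y)|e^{|y|^{1/3}}dy\le C|x|e^{|x|^{1/3}}.
\end{equation}
In passing from $\|R\|_{1,1}$ to $\|\VV'\|$, the terms with $l\ge8$ acquire the factor
$\gamma^3(Cb\gamma^{-1/2})^l\le C/\gamma$. A kernel with $l=4$ or $6$ is antisymmetric in the
positions $x_1,x_2$ of two fields $\psi^+$. We may therefore replace
$\beta(y_1-x_1)\beta(y_2-x_2)$ by its antisymmetric part, which by \eqref{diff} gains the
factor $|x_1-x_2|$. The same applies to two fields $\psi^-$. If $t$ is the old diameter, the
total weight is at most
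$C(t/\gamma)^2e^{5(t/\gamma)^{1/3}}\le C\gamma^{-2}e^{t^{1/3}}$. These terms thus acquire
$C\gamma^{1-l/2}\le C/\gamma$. By Lemma \ref{l:step} there are an absolute $C_*$ and a
decreasing function $c(\gamma)>0$ such that
\[
\|\VV\|\le c(\gamma)\quad\Longrightarrow\quad\|\VV'\|\le C_*\gamma^{-1}\|\VV\| .
\]

\emph{Iteration.} Fix a large $\gamma_*\ge2C_*$, and $\lambda_0$ such that
$\|\VV\|\le c(\gamma_*)$ for $|\lambda|<2\lambda_0$. Given $\theta$, take
$\gamma_\theta\ge\gamma_*$ with $C_*\le\gamma_\theta^{1-2\theta}$. A number of steps of ratio
$\gamma_*$, depending only on $\theta$, brings the norm below $c(\gamma_\theta^2)$. Continue
with a ratio $\gamma\in[\gamma_\theta,\gamma_\theta^2]$, chosen so as to end exactly at the
prescribed scale. Each of these steps multiplies the norm by at most $\gamma^{-2\theta}$.
\end{proof}

\subsection{Infrared integration: second regime}\label{s:second}

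This subsection does not refer to dimers. There are now two independent fields
$\psi^\pm_{\om}$, $\om=\pm$, and the non-zero vectors of $\LL^*$ are longer than $10$. The
\emph{charge} of a monomial is the number of its fields $\psi^+_+$ minus the number of its
fields $\psi^-_+$. A potential is \emph{neutral} if all its monomials have charge zero, and
\emph{charged} if none has. For $v\in\mathbb C^2$ near $1=(1,1)$, let
\[
D^v_\om(k)=ik_0+\om v_\om k_1,\qquad
Q=\int\psi^+_{+,x}\psi^-_{+,x}\psi^+_{-,x}\psi^-_{-,x}\,dx .
\]
For $p=(p_+,p_-)\in(\mathbb R^2)^2$, let $\mathcal U_p$ be the substitution
$\psi^\pm_{\om,x}\to e^{\pm ip_\om x}\psi^\pm_{\om,x}$. It acts isometrically on neutral
potentials.

A \emph{state} is a triple $(X,Y,p)$. Here $Y$ is a charged potential and
$X=(v-1,g,\sigma,U)$, where $g\in\mathbb C$, $\sigma=(\sigma_+,\sigma_-)$ is a pair of complex
affine functions of $k$, and $U$ is any neutral potential. The state stands for the integral
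$\int P_Ge^{\VV}$ with
\[
G_\om(k)=\frac{\chi(k-p_\om)}{D^v_\om(k-p_\om)},\qquad
\VV=\mathcal U_p\VV_X+Y,\qquad \VV_X=\psi^+\tilde\chi\sigma\psi^-+gQ+U .
\]
Only the Fourier modes in the support of $G$ matter. Call $p$ \emph{$N$-nonresonant} if
\[
\operatorname{dist}\big(q(p_+-p_-),\LL^*\big)>3N\qquad\text{for }q=1,\dots,N .
\]
In that case the charged terms with fewer than $N$ legs vanish on these modes, because their
total momentum cannot lie in $\LL^*$.

\subsubsection{One step}

Given a large ratio $\gamma$ and an integer $N$, we define a new state $(X',Y',p')$ on
$\LL/\gamma$. In (i), momenta are measured from $p_\om$.

(i) \emph{Integrate.} Write $D'_\om:=D^v_\om-\sigma_\om=z_\om D^{v'}_\om(k-d_\om)$. This
defines $z_\om,v'_\om\in\mathbb C$ and $d_\om\in\mathbb R^2$ as smooth functions of
$(v,\sigma)$. Apply \eqref{change} with $\mathcal D=D^v$ and $\chi'=\chi(\gamma(k-d_\om))$.
The contribution to the free energy per unit volume is
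\[
\phi=\operatorname{Re}E(\VV,\Gamma)+\sum_\om\int\frac{dk}{(2\pi)^2}
\log\Big|\frac{D'_\om}{D'_\om+\chi'\sigma_\om}\Big| .
\]
In the new potential we replace $\psi^+\sigma\psi^-$ by $\psi^+\tilde\chi\sigma\psi^-$.

(ii) \emph{Rescale.} Divide lengths by $\gamma$, and substitute
$\psi^-\to\gamma^{-1/2}\psi^-$ and $\psi^+_\om\to\gamma^{-1/2}z_\om^{-1}\psi^+_\om$. The
covariance regains the standard form, with $v'$ and $p'=\gamma(p+d)$. Apart from the factors
$z$, the $L^1$ norm of a kernel with $l$ legs is multiplied by $\gamma^{2-l/2}$.

(iii) \emph{Localize.} Let $Y'$ consist of the charged terms with at least $N$ legs. Write the
neutral part as $\mathcal U_{p'}\sum_l\WW_l$, with $\WW_2=\psi^+w\psi^-$. Let $\sigma'$ be the
Taylor polynomial of degree one of $w$ at $0$. The integral of the kernel of $\WW_4$ is
antisymmetric in the four labels $(\pm,\om)$, so there is $g'$ for which the kernel of
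$\WW_4-g'Q$ has integral zero. Put
\[
U'=\psi^+\tilde\chi\,(w-\sigma')\psi^-+(\WW_4-g'Q)(\tilde\chi\psi)+\sum_{l\ge6}\WW_l .
\]

We only use states with $|\gamma d_\om|\le\frac12$. Then $p'$ is $N$-nonresonant if $p$ is, and
in that case (iii) does not change the integral. The map is defined in any case.

\begin{lemma}\label{l:map}
There are absolute constants $\gamma,K,\eta_*$ with the following property. Let $I=(\sigma,U)$,
$\|I\|=K|\sigma|+K^2\|U\|$ and $\|X\|=|v-1|+|g|+\|I\|$. For $\|X\|+\|Y\|<\eta_*$, uniformly in
$p$ and $N$:
\begin{enumerate}
\item[(a)] $X',Y',\phi$ are $C^\infty$ functions of $(X,Y,p)$ in the real sense, and each of
their derivatives is bounded. For $Y=0$, both $\phi$ and $X'=:\Phi(X)$ are independent of $p$,
and $\Phi(0)=0$.
\item[(b)] $\|Y'\|\le C2^{-N}\|Y\|$.
\item[(c)] The linearization of $\Phi$ at $0$ satisfies $\|X'\|\le\|X\|$ and
$\|I'\|\le\frac34\|I\|$. It annihilates the vectors whose only non-zero entry is a constant
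$\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $\eta_*$ small after fixing $\gamma$ and $K$. The covariance
\[
\Gamma=\frac{\chi}{D^v}-\frac{\chi'}{D^v-(1-\chi')\sigma}
\]
is supported in $1/(2\gamma)\le|k|\le2$ and bounded by $C/|k|$. Thus $\kappa$ has an absolute
bound, and $\Gamma$ and its derivatives in $(v,\sigma,p)$ are regular.

(a) A derivative of $\mathcal U_p$ in $p$ costs at most a factor $l\cdot\mathrm{diam}$, and a
derivative in $z$ a factor $Cl$. So $\mathcal U_p$ is smooth in $p$ as an operator from
$\|\cdot\|_{b,1}$ to $\|\cdot\|_{b/2,1/2}$. From there $R$ is holomorphic with values in
$\|\cdot\|_{1,1/2}$. For large $\gamma$, rescaling by $\gamma$ is bounded from this norm to
$\|\cdot\|_{4b,2}$, which leaves room for all derivatives in $z$ and $p'$. Step (iii) is linear
and bounded.

In the integral in $\phi$, insert a fixed smooth cutoff that is supported in
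$|k|\le1/(2\gamma)$ and equals $1$ for $|k|\le1/(4\gamma)$. The complementary part is smooth.
On the support of the cutoff the integrand is $\log|D'|-\log|D^v|$. Each of these two integrals
is seen to be smooth by taking $D'$, or $D^v$, as the variable of integration. Finally, for
$Y=0$ the substitution $\mathcal U_p$ removes $p$ from every term of the expansion.

(b) $R$ preserves neutrality, so the charged part of $R(\VV,\Gamma)$ is at most $C\|Y\|$ in the
norm $\|\cdot\|_{1,1}$. Rescaling multiplies the terms with $l\ge N$ legs by at most
$\gamma^2(2b\gamma^{-1/2})^l\le\gamma^22^{-N}$.

(c) At $X=0$ the symbol $\Gamma$ is odd. Hence $\check\Gamma(0)=0$ and $R_1Q=Q$. To first order
the terms containing $\sigma$ cancel, and the potential after (i) is $gQ+R_1U$. By Lemma
\ref{l:step}, $\|R_1U\|_{1,1}\le C\|U\|$ with $C$ independent of $\gamma$.

In $U'$ the terms with $l\ge6$ gain $C/\gamma$ by rescaling. Let $\beta$ now be the kernel of
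$\tilde\chi$. The quartic kernel has integral zero, so we may subtract $\prod_i\beta(y_i-x_1)$
from $\prod_i\beta(y_i-x_i)$. This gains one power of the new diameter, hence $C/\gamma$. The
quadratic kernel is
\[
\int\check w(x)\big[\beta(y-x)-\beta(y)+x\cdot\nabla\beta(y)\big]dx ,
\]
which gains $C/\gamma^2$ against the factor $\gamma$ from rescaling. As in Proposition
\ref{p:first}, the old weight absorbs the powers of the old diameter. So
$\|U'\|\le C\gamma^{-1}\|U\|$, and we fix $\gamma$ such that this is at most $\frac12\|U\|$. To
first order we also have $|g'-g|+|\sigma'|\le C\|U\|$ and $|v'-v|\le C|\nabla\sigma|$. The
claims follow for large $K$.
\end{proof}

\subsubsection{The marginal couplings do not drift}

Let $\Phi^h$ denote $h$ successive neutral steps, on the lattices $\LL,\LL/\gamma,\dots$. The
next statement replaces the vanishing of the beta function.

\begin{proposition}\label{p:neutral}
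There are $\eta_0,C_0>0$ such that, for every $h$, the map $\Phi^h$ is defined on the ball
$\|X\|<\eta_0$ and satisfies $\|\nabla\Phi^h\|\le C_0$ there.
\end{proposition}

\begin{proof}
Let $\eta_0\le\eta\le\eta_*$, with $\eta$ small. Write $X_j=\Phi^j(X_0)$ and take $p_0=0$.
Assume inductively that $\|X_j\|<\eta$ for all $j\le h$ and all $\|X_0\|<\eta_0$. The constants
below do not depend on $h,\eta,\eta_0$. In Steps 1--3 we suppose $h\ge1$.

\emph{Step 1: the centres converge with their derivatives.} By Lemma \ref{l:map},
$\|\nabla\Phi(X_j)\|\le1+C\eta\le\min(2,\gamma^{1/8})$. By the chain rule, the first two
derivatives of $X_j$ in $X_0$ are $O(\gamma^{j/4})$. Set
\[
\hat p_h=\gamma^{-h}p_h=\sum_{j<h}\gamma^{-j}d(X_j),\qquad\mathsf z_h=\prod_{j<h}z(X_j).
\]
The first two derivatives of $\hat p_h$ are $O(1)$, and those of $\log\mathsf z_h$ are
$O(\gamma^{h/4})$.

Fix a label $\om$. Let $X_0+\nu$ be obtained by adding the constant $\nu\in\mathbb C$ to
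$\sigma_\om$, and put
\[
u_h(X_0)=\partial_{\bar\nu}\,\hat p_h(X_0+\nu)\big|_{\nu=0}\in(\mathbb C^2)^2 .
\]
At $X_0=0$ only the term $j=0$ contributes, by Lemma \ref{l:map}(c). There
$d_\om=(\operatorname{Im}\nu,\om\operatorname{Re}\nu)$ and $d_{-\om}=0$. Therefore
\begin{equation}\label{u}
\|\nabla u_h\|\le C,\qquad|u_h-u^0|\le C\eta,\qquad
u^0_\om=\tfrac12(i,\om),\quad u^0_{-\om}=0 .
\end{equation}

\emph{Step 2: an identity from holomorphy.} We probe a neutral state by integrating all modes
except those near a small momentum $s=(s_+,s_-)$. For $\zeta\in\mathbb C^2$ near $1$ define, for
each of the two labels,
\[
\chi_s(k)=\chi(8(k-s)),\qquad
\Gamma_{s,\zeta}(k)=\frac{\chi(k)-\chi_s(k)}{(1-\chi_s(k))D^v(k)+\chi_s(k)\,\zeta D^1(k-s)} .
\]
If $\psi^+w\psi^-$ is the quadratic part of $R(\VV_X,\Gamma_{s,\zeta})$, let
\[
S(X,s,\zeta)=w(s)-D^v(s)\in\mathbb C^2 .
\]
By Lemma \ref{l:step}, $S$ is smooth with bounded derivatives near $(0,0,1)$, and holomorphic
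in $X$.

Fix $X_0$. For small $\nu$ we make $h$ steps from $X_0+\nu$ in two ways. The usual way gives
$X_h(\nu)=\Phi^h(X_0+\nu)$. In the \emph{frozen} way, each application of \eqref{change} uses
the $\sigma$ of the orbit with $\nu=0$, and hence also its $z$, $v'$, $d$ and $\Gamma$. This
gives a state $X_h^*(\nu)$ with $X_h^*(0)=X_h$. It is holomorphic in $\nu$, because a frozen
step consists of $R(\cdot,\Gamma)$ and complex affine maps. We claim that
\begin{equation}\label{two}
S\big(X_h^*(\nu),s(\nu),1\big)=\zeta(\nu)\,S\big(X_h(\nu),0,\zeta(\nu)^{-1}\big),
\end{equation}
componentwise, where $s(\nu)=p_h(X_0+\nu)-p_h(X_0)$ and
$\zeta(\nu)=\mathsf z_h(X_0+\nu)/\mathsf z_h(X_0)$.

To prove this, work on a large torus with a generic twist. Let $\mathcal K$ be the set of modes
within distance $\frac12$ of the centres $p_h(X_0)$, in the units of step $h$. For small $\nu$,
every cutoff used in either way equals $1$ on $\mathcal K$, and every $\Gamma$ vanishes on
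$\mathcal K$. So \eqref{change} remains true if a polynomial in these modes is inserted on both
sides. Consequently, after the modes outside $\mathcal K$ are integrated, both final states give
the same Grassmann density for the modes in $\mathcal K$, up to a non-zero constant. The field
$\psi^+$ of the usual state is $\zeta$ times that of the frozen one.

In the frozen variables, multiply this density by
$\exp\big(-\psi^+\frac{\chi_s}{1-\chi_s}D^1(k-s)\psi^-\big)$ on the modes with $\chi_s<1$, and
integrate these modes. Up to a constant, the logarithm of the result is
$R(\VV_{X_h^*},\Gamma_{s,1})-\psi^+D^v\psi^-$ on the modes with $\chi_s=1$. In the usual
variables it is the same expression with $X_h(\nu)$ and $\Gamma_{0,1/\zeta}$. Compare the
quadratic parts and let the torus grow. The errors vanish by Lemma \ref{l:torus}, and we obtain
\eqref{two}.

Now apply $\partial_{\bar\nu}$ to \eqref{two} at $\nu=0$. The holomorphic argument $X_h^*$ does
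not contribute. Let $\mathsf A(X)=\partial_sS(X,0,1)$, extended complex linearly to
$(\mathbb C^2)^2$. The left side gives $\gamma^h\mathsf A(X_h)u_h$. The right side gives an
expression linear in the first derivatives of $X_h$ and $\log\mathsf z_h$, with coefficients
smooth in $X_h$. This holds for every $X_0$ in the ball, so we may differentiate once more. By
Step 1,
\begin{equation}\label{key}
\big\|\nabla_{X_0}\big[\mathsf A(X_h)u_h\big]\big\|\le C\gamma^{-h}\gamma^{h/2}\le C .
\end{equation}

\emph{Step 3: $\mathsf A$ to first order.} To first order, $gQ$ contributes to $w$ the tadpole
$-g\check\Gamma_{s,1}(0)$ of the opposite label. At $v=1$, the derivative of
$\check\Gamma_{s,1}(0)$ at $s=0$ in a real direction $u$ is
\begin{equation}\label{anomaly}
\int\frac{dk}{(2\pi)^2}\Big[\frac{u\cdot\nabla\chi_0}{D^1(k)}
+\frac{\chi_0(1-\chi_0)D^1(u)}{D^1(k)^2}\Big]=-\frac{\overline{D^1}(u)}{4\pi},
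\end{equation}
where $\overline{D^1}$ is the linear form with conjugate coefficients. Indeed,
$k\mapsto D^1(k)$ is an isometry from $\mathbb R^2$ to $\mathbb C$ and $\chi_0$ is radial, so
the second term has zero angular average. The first has angular average
$\overline{D^1}(u)\,\partial_{|k|}\chi_0/(2|k|)$. Thus, at $I=0$ and to first order in
$(v-1,g)$,
\[
\big(\mathsf A(X)u\big)_\pm=-D^v_\pm(u_\pm)+\frac g{4\pi}\overline{D^1_\mp}(u_\mp).
\]
For $u=u^0$, the component $\om$ equals $-(v_\om-1)/2$ and the component $-\om$ equals
$g/(4\pi)$.

\emph{Step 4: conclusion.} Let a dot denote the derivative in $X_0$ along a unit vector. Combine
\eqref{u}, \eqref{key} and Step 3, for both choices of $\om$ and with any $1\le j\le h$ in place
of $h$. This gives
\[
|\dot v_j|+|\dot g_j|\le C\big(1+\|\dot I_j\|+\eta\|\dot X_j\|\big).
\]
Lemma \ref{l:map} gives $\|\dot I_{j+1}\|\le\frac34\|\dot I_j\|+C\eta\|\dot X_j\|$. Hence
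$y=\max_{j\le h}\|\dot X_j\|$ satisfies $y\le C_1(1+\eta y)$, with an absolute $C_1\ge1$. Fix
$\eta\le1/(2C_1)$. Then $y\le C_0:=2C_1$, and so $\|X_{h+1}\|\le2C_0\|X_0\|$. The choice
$\eta_0=\eta/(2C_0)$ closes the induction.
\end{proof}

For $\|X_0\|<\eta_0/C_0$ the orbit stays in the ball of radius $\eta_0$, so the proposition
bounds every product $\nabla\Phi(X_{h-1})\cdots\nabla\Phi(X_j)$ by $C_0$. The $n$-th derivative
of $X_{j+1}$ equals $\nabla\Phi(X_j)$ applied to that of $X_j$, plus a polynomial in lower
derivatives. By induction on $n$,
\begin{equation}\label{poly}
\text{on this ball each derivative of $\Phi^h$ grows at most polynomially in $h$.}
\end{equation}

\subsubsection{The charged terms}

Start from a general state, and make step $h$ with a threshold $N_h$. Define
\[
\mathcal F=\sum_{h\ge0}\gamma^{-2h}\phi(X_h,Y_h,p_h),\qquad
\hat p_\infty=p_0+\sum_{h\ge0}\gamma^{-h}d(X_h).
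\]

\begin{proposition}\label{p:full}
There are $\eta_1>0$ and integers $2\le N(2)\le N(3)\le\cdots$ with the following property. Let
$N_h\ge N(2)$ for all $h$, and $\|X_0\|+\|Y_0\|<2\eta_1$. Then the flow exists for all $h$, and
$\|X_h\|+\|Y_h\|\le C(\|X_0\|+\|Y_0\|)$. If $N_h\ge N(n)$ for $h\ge h_0$, then $\mathcal F$ and
$\hat p_\infty-p_0$ are $C^n$ functions of $(X_0,Y_0)$ on the ball of radius $\eta_1$, with
bounds depending only on $n$ and $h_0$.
\end{proposition}

\begin{proof}
For $N(2)$ large, Lemma \ref{l:map} gives $\|Y_{j+1}\|\le\frac12\|Y_j\|$ and
$\|X_{j+1}-\Phi(X_j)\|\le C\|Y_j\|$. We have
\[
X_h=\Phi^h(X_0)+\sum_{j<h}\big[\Phi^{h-j-1}(X_{j+1})-\Phi^{h-j-1}(\Phi(X_j))\big].
\]
By Proposition \ref{p:neutral} and induction, $\|X_h\|\le C_0(\|X_0\|+C\|Y_0\|)$ if $\eta_1$ is
small.

Let $(f,t)$ be $(\phi,\gamma^{-2})$ or $(d,\gamma^{-1})$. Let
$f_h(X)=\sum_{j\ge0}t^jf(\Phi^j(X),0)$ be the corresponding sum along the neutral flow started
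on the $h$-th lattice. By \eqref{poly}, each derivative of $f_h$ is bounded uniformly in $h$.
Telescoping gives
\[
\sum_ht^hf(X_h,Y_h,p_h)=f_0(X_0)+\sum_ht^hT_h,\qquad
T_h=f(X_h,Y_h,p_h)+tf_{h+1}(X_{h+1})-f_h(X_h).
\]
The term $T_h$ vanishes if $Y_h=0$. Hence, for $h\ge h_0$,
\[
|T_h|\le C\|Y_h\|\le C\big(C2^{-N(n)}\big)^{h-h_0}.
\]
As a function of $(X_0,Y_0)$, $T_h$ is a composition of $h+1$ maps with bounded derivatives. So
$\|T_h\|_{C^{2n}}\le C_n^{h+1}$, with $C_n$ independent of the thresholds. The
Landau--Kolmogorov inequality, applied on line segments, bounds the $C^n$ norm on the smaller
ball by a constant times $\|T_h\|_{C^0}^{1/2}\|T_h\|_{C^{2n}}^{1/2}$. This is summable in $h$ if
$N(n)$ is large.
\end{proof}

We are free to decrease the absolute constant $\eta_1$, and we do so once in Appendix
\ref{a:limit}.

\subsection{RG output and proof of Theorem \ref{main}}\label{s:out}

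\subsubsection{The transition between the regimes}

Let $\gamma_0$ be large, $\mu\le\gamma_0^{-2}$ and $|r/\mu-\frac12|<\gamma_0^{-2}$. For bounded
$k$ we have $D_\mu=ik_0+\frac12(k_1^2-1)+O(\gamma_0^{-2})$. So $\mathcal D=1/G_\mu$ satisfies
\[
\mathcal D\big((0,\om)+k\big)=D^1_\om(k)+O(\gamma_0^{-2})
\qquad\text{for complex }|k|\le10/\gamma_0 .
\]
Given a small potential $\VV$, apply \eqref{change} to $\int P_{G_\mu}e^{\VV}$, with
$D'=D^1_\om$ and $\chi'=\chi(\gamma_0\,\cdot)$ around each point $(0,\om)$. The covariance
$\Gamma$ vanishes within distance $1/\gamma_0$ of these points. It is bounded by a constant over
the distance to them, and it is $O(\varrho^{-2})$ at infinity. Thus $\kappa$ has an absolute
bound. Moreover $\Gamma$ is regular and holomorphic in $r$, with constants depending only on
$\gamma_0$.

Split the remaining field as $\psi_++\psi_-$ and rescale by $\gamma_0$ as in (ii). After
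multiplication of its symbol by $\tilde\chi$, the quadratic term in \eqref{change} has norm
$O(1/\gamma_0)$. We put the whole neutral part of the potential into $U$ and the rest into
$Y_0$. The result is a state with $X_0=(0,0,0,U)$ and $p_{0,\om}=(0,\om\gamma_0)$. It is
holomorphic in $(r/\mu,\VV)$, and
\[
\|X_0\|+\|Y_0\|\le C/\gamma_0+C(\gamma_0)\|\VV\| .
\]
We fix $\gamma_0\ge2N(2)$ such that this is less than $\eta_1$ for small $\|\VV\|$. The lattice
$\LL_0$ of this state has non-zero dual vectors of length at least $\pi\gamma_0/\sqrt\mu$, so
$p_0$ is $N(2)$-nonresonant. Put
\[
\mathcal G(r/\mu,\VV)=\operatorname{Re}E(\VV,\Gamma)+\gamma_0^{-2}\mathcal F(X_0,Y_0).
\]
Call thresholds $N_h\ge N(2)$ \emph{admissible} if each $p_h$ is $N_h$-nonresonant. The
constant choice $N_h=N(2)$ is always admissible.

\begin{proposition}\label{p:limit}
Let $r$ be real and as above, $|\lambda|<\lambda_0$, and $\mu$ small. Let the thresholds be
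admissible for $\VV=\VV_\mu$. Then, as $L\to\infty$ and $m\to0$ jointly,
\[
F_{L,m}\longrightarrow\lambda+c(r,\mu)+2\mu^{3/2}\mathcal G(r/\mu,\VV_\mu),
\]
where $c(r,\mu)$ depends neither on $\lambda$ nor on the thresholds.
\end{proposition}

This is proved in Appendix \ref{a:limit}. At $\lambda=0$ we have $\VV_\mu=0$ and $Y_h=0$, so the
thresholds play no role, and the limit is $F_0$. Therefore
\begin{equation}\label{formula}
F(\eps,\lambda)-\lambda-F_0(\eps)
=2\mu^{3/2}\big[\mathcal G(r/\mu,\VV_\mu)-\mathcal G(r/\mu,0)\big].
\end{equation}

\subsubsection{Conclusion}

Given a small $\eps>0$, take $\mu=2r\asymp\eps$. Then keep $\mu$ fixed and let $r$ vary in the
\emph{window} $|r/\mu-\frac12|<\frac12\gamma_0^{-2}$. By Proposition \ref{p:first} and Cauchy's
estimate, $\VV_\mu$ and each of its derivatives in $(r/\mu,\lambda)$ are $O(\mu^\theta)$. We
choose $\bar\eps$ and $\bar\eps_n$ using $\theta=1/4$. For another $\theta$ the argument applies
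below some $\eps_\theta>0$, and above $\eps_\theta$ the bounds follow from the case $\theta=1/4$
by changing the constants.

\emph{Item 2.} Suppose that $\mathcal G$ is $C^{n+1}$ uniformly in $\mu$. Then the bracket in
\eqref{formula} and its derivatives up to order $n$ in $(r/\mu,\lambda)$ are $O(\mu^\theta)$,
which gives \eqref{reg}. For $n=1$ this hypothesis follows from Proposition \ref{p:full} with
$N_h=N(2)$.

For general $n$, let $N=N(n+1)$ and $\sqrt\mu\le1/(2N)$. Since $\gamma^{-h}p_h$ stays within
distance $1$ of $p_0$, the vectors $q(p_{h,+}-p_{h,-})$ with $1\le q\le N$ have length between
$\gamma^h\gamma_0$ and $3N\gamma^h\gamma_0$. The non-zero dual vectors have length at least
$2\pi N\gamma^h\gamma_0$. So $p_h$ is $N$-nonresonant as soon as $\gamma^h\ge3N$. Use the
threshold $N$ from then on, and apply Proposition \ref{p:full}.

\emph{Item 1.} For $\eps>0$, the formulas \eqref{PT} for $F$ and $\frac12\partial_\eps F$ follow
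from \eqref{F0} and \eqref{reg} with $n=1$. The matching made of $A$ dimers gives
$F_{L,m}\ge\lambda$, and $F_{L,m}$ is non-decreasing in $\eps$. Since $F\to\lambda$ as
$\eps\downarrow0$, it follows that $F_{L,m}\to\lambda$ for every $\eps\le0$. The limit $F$ is
thus differentiable in $\eps$ on $(-\infty,\bar\eps)$. The functions $F_{L,m}$ are convex in
$\eps$, so their derivatives converge, that is, $\rho_{L,m}\to\frac12\partial_\eps F$.

\emph{Item 3.} Let $\Delta=\hat p_{\infty,+}-\hat p_{\infty,-}$, computed with $N_h=N(2)$.
Suppose that $q\Delta\notin\LL_0^*$ for $1\le q\le N(n)$. Then some $p_{h_0}$ is
$N(n)$-nonresonant, and by continuity it remains so for nearby $(r,\lambda)$. Using the
threshold $N(n)$ from step $h_0$ on, we see from \eqref{formula} that $F$ is $C^n$ near this
point.

It remains to count the other points. For $\VV=0$ all potentials are quadratic, and a step does
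not change the total quadratic form on the modes where the new cutoff is $1$. Hence the value of
$\mathcal D$ at the $h$-th centres is $O(\gamma^{-h}\mathsf z_h)$, which tends to $0$. The centres
thus converge to the zeros of $D_\mu$, and
\[
\Delta=\big(0,\ 2\gamma_0\mu^{-1/2}\arccos(1-r)\big).
\]
The derivative of the second component in $r/\mu$ is close to $2\gamma_0$. Since $\Delta$ is
uniformly $C^2$ in $(r/\mu,\VV)$, this derivative changes by $O(\mu^{1/4})$ when $\VV=\VV_\mu$.
So, if $\bar\eps$ is small, $r\mapsto\Delta$ is injective and bounded on each window, for each
$\lambda$. A window therefore contains finitely many $r$ with $q\Delta\in\LL_0^*$ for some
$1\le q\le N(n)$. Finitely many windows cover $[\bar\eps_n,\bar\eps]$. \qed

\appendix

\section{A single integration}\label{a:step}

We use the Battle--Brydges--Federbush--Kennedy formula, see \cite{Les} and
\cite[Sect.~4 and App.~A3]{GM}. The truncated expectation of $n$ monomials is
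\[
\sum_T\pm\prod_{(x,y)\in T}\check\Gamma(x-y)\int d\nu_T(t)\,
\det\big[t_{i(x),i(y)}\,\check\Gamma(x-y)\big].
\]
Here $T$ runs over the sets of $n-1$ disjoint pairs $(\varphi^-_x,\varphi^+_y)$ that join the
monomials into a tree. The determinant is indexed by the remaining fields, and $i(x)$ is the
monomial that contains the field $x$. The measure $\nu_T$ is a probability measure on Gram
matrices of unit vectors, independent of $\Gamma$ and of the positions. The expectation is zero
unless there are equally many $\varphi^+$ and $\varphi^-$. The kernel $\check\Gamma(x-y)$ is a
scalar product of two vectors of norm $\kappa$ in $L^2(dk/(2\pi)^2)$. The Gram--Hadamard
inequality therefore bounds the determinant by a factor $\kappa$ per field.

\begin{proof}[Proof of Lemma \ref{l:step}]
Fix a tree on $\{1,\dots,n\}$ with degrees $n_i$. In a monomial with $l$ legs at vertex $i$,
choose the legs used by the tree. Each other leg is external, with weight $1$, or enters the
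determinant, with weight $\kappa$. The total weight of these choices is at most
\[
n_i!\binom l{n_i}(1+\kappa)^{l-n_i}\le n_i!\,(2+\kappa)^l .
\]
The diameter of the set of all points is at most the sum of the diameters of the monomials and
the lengths of the tree lines. Since $t\mapsto t^{1/3}$ is subadditive, its weight is at most the
product of theirs. Integrating from the leaves towards the fixed leg gives
$\alpha^{n-1}\|\VV\|_{2+\kappa,\tau}^n\prod_in_i!$. For $n\ge2$ there are $(n-2)!/\prod_i(n_i-1)!$
trees with given degrees, so $\frac1{n!}\sum_{\rm trees}\prod_in_i!\le C^n$. Antisymmetrization
keeps the bound, because it holds whichever leg is fixed. The proof on a torus is the same.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:torus}]
The dependence on $\delta$ is controlled by Lemma \ref{l:step} and Cauchy's estimate, so let
$\delta=0$. The covariance on the torus is the twisted sum of the translates of $\check\Gamma$.
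Expand this sum on the tree lines, and lift the monomials to $\LL$ along the tree. The phases
cancel, because each monomial has equally many $\psi^+$ and $\psi^-$. We obtain the expansions of
$E$ and $\Pi R$, except that the determinant contains the covariance of the torus.

The proof of Lemma \ref{l:step} carried the weight of the set of all points. So in both
expansions the configurations of diameter larger than $\Lambda/2$ gain the factor
$e^{-\Lambda^{1/3}/2}$. In the other configurations, corresponding entries of the two
determinants differ by at most $Ce^{-\Lambda^{1/3}}$. Change the rows one at a time and expand
along the changed row. For a determinant of size $j$ this gives $j^2$ terms. Each is a small
entry times a minor with mixed rows. The direct sum of the two Gram representations bounds the
minor by $2\kappa_0$ per field. Our choice of $b$ absorbs these factors.
\end{proof}

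\section{The thermodynamic limit}\label{a:limit}

We prove Proposition \ref{p:limit}. The parameters $r,\lambda,\mu$ are fixed, and the constants in
$O(\cdot)$ may depend on them.

\paragraph{The errors.} Perform on the torus the first regime, the transition, and $h$ steps of
the second regime. In the units of the $j$-th state the periods are generated by
$\Lambda_j(1,\pm\mu^{-1/2})$, where $\Lambda_j=\mu L/(\gamma_0\gamma^j)$. The allowed momenta form a
shifted lattice with cells of diameter at most $2\pi/\Lambda_j$. We take $\Lambda_h\ge1$. For $j<h$
the covariance $\Gamma$ is then bounded by $C/\max(|k-p_{j,\om}|,\Lambda_j^{-1})$, so the Riemann
sum for $\kappa^2$ has an absolute bound. The same holds for the finitely many earlier covariances
when $L$ is large.

The bare potential on the torus differs from $\Pi\VV$ by $\mathcal M$ and by graphs with at least
$cL$ edges, hence by $O(m+e^{-cL})$. By Lemma \ref{l:torus}, the $j$-th potential on the torus is
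$\Pi\VV_j+\delta_j$, where $\VV_j$ is the potential of the $j$-th state and, uniformly in
$\vartheta$,
\begin{equation}\label{err}
\|\delta_0\|_{b,0}=O\big(m+e^{-c_\mu L^{1/3}}\big),\qquad
\|\delta_{j+1}\|_{b,0}\le C\|\delta_j\|_{b,0}+C\eta_1e^{-\Lambda_j^{1/3}/2}.
\end{equation}
Here $C$ is absolute, and the recursion holds as long as $\delta_j$ is small.

\paragraph{The normalizations.} Let $\mathsf E_h$ be the real part of the sum of the constants $E$
produced so far, per original site. Let $\mathcal N_h(k)$ be the product of the bare symbol
$D_1(k)$ and all the factors $D'/(D'+\chi'\sigma)$ from \eqref{change}, as a function on the
original Brillouin zone. Let $G^{(j)}$ be the covariance of the $j$-th state, $D^{(j)}$ its
denominator, and $\mathcal S_j$ its support. For generic $\vartheta$, in both limits considered
below,
\begin{equation}\label{Z}
|\mathcal Z^\vartheta_{L,m}|=e^{L^2(\eps+\mathsf E_h+o(1))}\prod_k|\mathcal N_h(k)|\cdot
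\Big|\int P_{G^{(h)}}e^{\Pi\VV_h+\delta_h}\Big| .
\end{equation}
Let $\langle\cdot\rangle$ be the average over the Brillouin zone. By the definition of $\phi$,
\[
\eps+\mathsf E_h+\langle\log|\mathcal N_h|\rangle\ \longrightarrow\
f_\infty:=c(r,\mu)+2\mu^{3/2}\mathcal G\qquad(h\to\infty),
\]
with $c(r,\mu)=\eps+\langle\log|\mathcal N_0|\rangle$. We use three facts, valid for $j\le h$.
\begin{itemize}
\item $\mathcal S_j$ contains $O(\gamma^{-2j}L^2)$ allowed momenta.
\item $\log|\mathcal N_j/D^{(j)}|=O(j+1)$ on $\mathcal S_j$. Indeed, each ratio
$\mathcal D/(D'+\chi'\sigma)$ has modulus between $\frac12$ and $2$ on the support of $\chi'$.
\item For $j<h$, $\mathcal N_h=\mathcal N_j$ outside $\mathcal S_{j+1}$. Hence
$\log|\mathcal N_h|=O(j+1)$ on $\mathcal S_j\setminus\mathcal S_{j+1}$.
\end{itemize}

\paragraph{Upper bound.} Fix $h$, and let $L\to\infty$ and $m\to0$. Then $\delta_j\to0$ for
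$j\le h$. The expression
\[
\prod_{k\in\mathcal S_h}y_k\cdot\int P_{\chi/y}\,e^{\Pi\VV_h+\delta_h}
\]
is affine in each variable $y_k$. By the maximum principle, its modulus at $y=D^{(h)}$ is at most
its maximum over $|y_k|=3$. For such $y$, expand the exponential and use the Gram--Hadamard
inequality. This gives the bound $\exp O(\gamma^{-2h}L^2)$. Outside $\mathcal S_h$ the function
$\log|\mathcal N_h|$ is bounded and continuous, so its Riemann sums converge. By \eqref{Z},
\[
L^{-2}\log|\mathcal Z^\vartheta_{L,m}|\le
\eps+\mathsf E_h+\langle\log|\mathcal N_h|\rangle+O\big((h+1)\gamma^{-2h}\big)+o(1).
\]
This is uniform in the signs in $\mathcal M$ and in generic $\vartheta$, so by continuity it holds
for all $\vartheta$. Let $h\to\infty$. By \eqref{sandwich} and \eqref{kast},
$\limsup F_{L,m}\le\lambda+f_\infty$.

\paragraph{Lower bound.} By \eqref{sandwich} and \eqref{kast} we may take $m=0$ and any twist.
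Choose $h=h(L)$ with $1\le\Lambda_h<\gamma$. Since $h=O(\log L)$, the recursion \eqref{err} gives
\[
\|\delta_j\|_{b,0}\le o(1)+C\eta_1\sum_{i\ge1}C^ie^{-\gamma^{i/3}/2}\le C'\eta_1\qquad(j\le h).
\]
Also $\delta_j\to0$ for each fixed $j$. The errors in the constants carry the weights
$\gamma^{-2j}$, so their sum is $o(1)$, as stated in \eqref{Z}.

The first components of the allowed momenta form a progression with spacing $\pi/\Lambda_h$. Choose
a generic twist that keeps them at distance at least $1/(2\Lambda_h)$ from those of both centres
$p_{h,\pm}$. On the allowed momenta, $G^{(h)}$ then agrees with the regular symbol
$(\chi(k)-\chi(4\gamma k))/D^v(k)$, centred at $p_{h,\pm}$. The Riemann sum for its $\kappa^2$ has
an absolute bound. If the absolute constant $\eta_1$ is small, Lemma \ref{l:step} shows that the last
integral in \eqref{Z} is $\exp O(\gamma^{-2h}L^2)=\exp O(1)$.

For this twist, $\log|\mathcal N_h|=O(h+1)$ also at the allowed momenta in $\mathcal S_h$. So, for
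fixed $j$, the momenta in $\mathcal S_j$ contribute $O((j+1)\gamma^{-2j})$ to
$L^{-2}\sum_k\log|\mathcal N_h|$. Outside $\mathcal S_j$ the Riemann sums converge. Letting
$j\to\infty$ gives $L^{-2}\log|\mathcal Z^\vartheta_{L,0}|\to f_\infty$. Hence
$\liminf F_{L,m}\ge\lambda+f_\infty$. \qed

\end{document}
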